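\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}

\title{Integral points on open elliptic K3 surfaces}
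\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a K3 surface with Du Val singularities over a number field, and let $U$ be its smooth locus with finitely many points deleted. If $Y$ has an elliptic fibration, we show that integral points on $U$ are potentially dense. This answers the arithmetic puncturing problem of Hassett and Tschinkel for these surfaces.

Given a second elliptic fibration, $U$ has the potential integral weak Hilbert property, except possibly for certain partial resolutions of finite images of abelian surfaces. Both results extend to klt surfaces with numerically trivial canonical class.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns integral points on the smooth locus of a singular K3 surface. Its main result is the following.

\begin{theorem}\label{thm:main}
Let $Y$ be a projective K3 surface with at worst Du Val singularities over a number field $k$, and let $U\subset Y^{\sm}$ be an open subset with finite complement.
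\begin{enumerate}
\item If $Y_{\ov k}$ has an elliptic fibration, then integral points on $U$ are potentially dense.
\item If $Y_{\ov k}$ has two distinct elliptic fibrations, then $U$ has the potential integral weak Hilbert property in each of the following cases:
\begin{enumerate}
\item some elliptic fibration of $Y_{\ov k}$ is not isotrivial;
\item no curve on $Y_{\ov k}$ is contracted by all elliptic fibrations;
\item $Y$ is smooth.
\end{enumerate}
\end{enumerate}
\end{theorem}

The fibrations need not have sections. A weaker form of (2) holds with a single fibration, see Remark~\ref{rem:bounded}.

The property in (2) goes back to Corvaja and Zannier \cite{CZ}. It asks for a ring of $S$-integers over which the integral points stay Zariski dense after one discards those that lift to any finite family of ramified covers. For simply connected $U_{\ov k}$, this says that the integral points are not thin.

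For an example, let $Y$ be a double cover $w^2=h(s,t)$ of $\PP^1\times\PP^1$ branched along a curve of bidegree $(4,4)$ with simple singularities. It satisfies (b). Integral points on $Y^{\sm}$ are the solutions for which $(s,t)$ is not congruent to a singular point of the branch curve modulo any prime outside $S$.

The \emph{arithmetic puncturing problem} of Hassett and Tschinkel \cite[Problem~2.13]{HT} starts from a projective variety with canonical singularities and potentially dense rational points. It asks whether integral points are potentially dense on the complement of a closed subset of codimension at least two. Elliptic K3 surfaces satisfy the hypothesis by a theorem of Bogomolov and Tschinkel \cite{BT}, and Theorem~\ref{thm:main}(1) solves the problem for them, whatever their singularities.

Earlier positive answers include toric varieties and products of elliptic curves \cite{HT}, certain K3 surfaces \cite{MZ}, and some rationally connected threefolds \cite{MR}. Bartsch, Javanpeykar and Levin \cite{BJL} showed that the answer can be negative for singular varieties of higher dimension. For smooth varieties they conjecture that both density and the weak Hilbert property survive puncturing \cite[Conjecture~1.17]{BJL}. Case (c) confirms the potential form of this conjecture for K3 surfaces with two elliptic fibrations. The unpunctured case $U=Y$ is the theorem of Gvirtz-Chen and Mezzedimi \cite{GM}, which builds on \cite{CZ} and on work of Demeio \cite{Dem}.

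When $Y$ is singular, integrality is a condition along a divisor, namely the exceptional divisor $\Delta$ of the minimal resolution $X$. Nothing prevents the rational multisections of \cite{BT} from meeting $\Delta$. One can also dominate $X$ by a Tate--Shafarevich twist with a second fibration, as is done in \cite{GM} and, for hyperk\"ahler varieties, in \cite{Gong}. But the new fibres may again meet the preimage of $\Delta$. The main new step here is Proposition~\ref{prop:second}: after twisting by a class which is \emph{isotropic} modulo a large prime, one can prescribe exactly which fibre components the second fibration contracts. We then return to $X$ by the coprime-degree argument of \cite{GM}.

In Section~\ref{sec:klt} we extend Theorem~\ref{thm:main} to klt surfaces with numerically trivial canonical class, such as Enriques and log Enriques surfaces. Two limitations should be noted. We say nothing when $X$ is elliptic but none of its fibrations contracts $\Delta$. In part (2), we leave open the surfaces described in Remark~\ref{rem:left}.

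\section{Elliptic fibrations and integral points}\label{sec:prelim}

Let $k$ be a number field and $\ov k\subset\CC$ its algebraic closure. Let $X$ be a smooth, projective, geometrically integral surface over $k$, let $D\subsetneq X$ be closed, and put $U=X\smallsetminus D$. Fix a projective model $\mathcal X$ over $\cO_k$, and let $\mathcal D$ be the closure of $D$. Given a finite set $S$ of primes, a point of $U(k)$ is \emph{$S$-integral} if its reduction at every $v\notin S$ lies outside $\mathcal D$. A morphism between two such open surfaces spreads out, so it preserves $S$-integrality for all large enough $S$.

A \emph{ramified cover} of $U$ is a finite surjective morphism $\pi\colon W\to U$ which is not \'etale, with $W$ normal and integral. By purity, its branch locus is a curve. If $W$ is not geometrically integral, then $W(k)=\emptyset$. For a finite set $\cC$ of ramified covers, put
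\[
\Omega_S(\cC)=\{x\in U(k): x \text{ is $S$-integral and lifts to a $k$-point of no member of }\cC\}.
\]
Integral points on $U$ are \emph{potentially dense} if $\Omega_S(\emptyset)$ is Zariski dense for some $S$, after a finite extension of $k$. We say that $U$ has the \emph{potential integral weak Hilbert property} if one choice of the extension and of $S$ makes $\Omega_S(\cC)$ dense for all $\cC$.

An \emph{elliptic fibration} is a morphism onto a smooth projective curve whose general fibre is a smooth connected curve of genus one. We call it \emph{admissible} if its general fibre lies in $U$. Two fibrations are \emph{distinct} if their general fibres differ. In that case neither contracts a whole fibre of the other.

The congruence argument in the first lemma is standard; compare \cite{HT,MR}.

\begin{lemma}\label{lem:subgroup}
Let $C\subset U$ be a smooth projective curve of genus one, with an $S$-integral point $x\in C(k)$ as origin. Then some subgroup of finite index in $C(k)$ consists of $S$-integral points.
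\end{lemma}

\begin{proof}
The closure of $C$ in $\mathcal X$ meets $\mathcal D$ only above a finite set $S'$ of primes, so integrality has to be checked only at $v\in S'\smallsetminus S$. For such $v$, the points of $C(k_v)$ with the same reduction as $x$ form a neighbourhood of the origin in a profinite group. This neighbourhood contains an open subgroup. Intersect these finitely many subgroups with $C(k)$.
\end{proof}

Let $f$ be an elliptic fibration over $k$, and let $H$ be an ample divisor, of degree $h$ on the fibres. For $x$ on a smooth fibre $C$, put $\tau_f(x)=[hx-H|_C]\in\Pic^0(C)$. For $N\ge1$, the locus $T_{f,N}=\{N\tau_f=0\}$ is closed in the union of the smooth fibres and finite on each of them. By Merel's theorem \cite{Mer}, one integer $N$ kills the $k$-rational torsion of all elliptic curves over $k$. For this $N$,
\begin{equation}\label{eq:merel}
\text{a smooth fibre with a $k$-point outside $T_{f,N}$ has infinitely many $k$-points.}
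\end{equation}

\begin{lemma}\label{lem:dense}
If $X_{\ov k}$ has two distinct admissible elliptic fibrations $f$ and $g$, then integral points on $U$ are potentially dense.
\end{lemma}

\begin{proof}
A smooth fibre of $f$ has infinitely many $\ov k$-points at which $\tau_f$ is not torsion, and $g$ is finite on this fibre. We can therefore choose such a point $x$ for which the $g$-fibre $C$ through $x$ is smooth and contained in $U$. Extend $k$ until $f$, $g$ and $x$ are defined over $k$ and $C(k)$ is infinite. Choose $S$ so that $x$ is $S$-integral, and take $N$ as in \eqref{eq:merel}.

By Lemma~\ref{lem:subgroup}, $C$ has infinitely many $S$-integral points. Since $f$ is finite on $C$ and $x\notin T_{f,N}$, all but finitely many of them lie outside $T_{f,N}$ and on smooth $f$-fibres contained in $U$. By \eqref{eq:merel} and Lemma~\ref{lem:subgroup}, each of these infinitely many fibres has infinitely many $S$-integral points.
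\end{proof}

The next proposition is an integral version of the fibration argument of Corvaja--Zannier \cite{CZ} and Demeio \cite{Dem}.

\begin{proposition}\label{prop:horizontal}
Let $f_1,\dots,f_r$ be admissible elliptic fibrations over $k$, and let $\cC$ be a finite set of ramified covers of $U$. Let $\cC_0\subset\cC$ consist of the covers whose branch locus is contracted by every $f_i$. If $\Omega_S(\cC_0)$ is Zariski dense, then so is $\Omega_S(\cC)$.
\end{proposition}

\begin{proof}
Let $f\colon X\to B$ be one of the $f_i$. Call a cover \emph{horizontal} if its branch locus dominates $B$. By induction, it is enough to show that if $\Omega_S(\cC')$ is dense and $\pi'$ is horizontal, then $\Omega_S(\cC'')$ is dense, where $\cC''=\cC'\cup\{\pi'\}$.

Choose a dense open subset $V\subset B$ over which $f$ is smooth, with $f^{-1}(V)\subset U$. A normal surface has finitely many singular points. After shrinking $V$, every $\pi\colon W\to U$ in $\cC''$ therefore gives a smooth proper morphism $W_V\to V$. We may also assume that the non-horizontal members are \'etale over $f^{-1}(V)$.

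Suppose that $\pi$ is horizontal. In the Stein factorisation $W_V\to V'\to V$ the curve $V'$ is connected, because $W$ is integral. Hence all connected components of all geometric fibres of $W_V\to V$ have the same genus. By the Riemann--Hurwitz formula on the generic fibre, this genus is at least two.

By \eqref{eq:merel} and the density of $\Omega_S(\cC')$, there are infinitely many fibres $C$ above $V$ which contain a point $x\in\Omega_S(\cC')$ and have $C(k)$ infinite. Fix one, with origin $x$. By Faltings' theorem, only finitely many points of $C(k)$ lift to a horizontal member of $\cC''$.

Any other member $\pi$ belongs to $\cC'$. A connected component of $\pi^{-1}(C)$ with a $k$-point is a curve of genus one. By the Mordell--Weil theorem, its $k$-points map onto a coset of a subgroup of finite index in $C(k)$. This coset does not contain the origin $x$, so it is disjoint from the subgroup. Intersect all these subgroups with the one from Lemma~\ref{lem:subgroup}. The result is an infinite group, and all but finitely many of its elements lie in $\Omega_S(\cC'')$. Thus the closure of $\Omega_S(\cC'')$ contains infinitely many fibres.
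\end{proof}

Finally, we recall the facts about twists that we need. They can be found in \cite[Chapter~11, \S\S4--5]{Huy}; for (T2) see also \cite[Chapter~5]{Cal}. Let $X$ be an elliptic K3 surface over $\ov k$. Let $J\to\PP^1$ be its Jacobian fibration, with generic fibre $E$, and write $T(-)$ for the transcendental lattice over $\CC$. The group $\Sh(J)$ consists of the $E$-torsors which become trivial after henselising at each closed point of $\PP^1$.

\begin{enumerate}
\item[(T1)] The generic fibre of $X$ defines a class $[X]\in\Sh(J)$, and every class is represented by an elliptic K3 surface $Z$. If $\ell[Z]=[X]$, there is a dominant rational map $\varphi\colon Z\dashrightarrow X$ over $\PP^1$ of degree $\ell^2$. On generic fibres it is equivariant for multiplication by $\ell$ on $E$.
\item[(T2)] There are isomorphisms $\Sh(J)\cong\Br(J)\cong\Hom(T(J),\QQ/\ZZ)$. If $[Z]$ corresponds to $\alpha_Z$, then $T(Z)\cong\ker\alpha_Z$.
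\item[(T3)] The lattices $\Pic(Z)$ and $\Pic(J)$ have the same rank $\rho$. If $F$ is the fibre class of $Z$ and $F\cdot\Pic(Z)=n\ZZ$, then $\disc\Pic(Z)=n^2\disc\Pic(J)$.
\end{enumerate}

The negative definite lattice $\Lambda_Z=F^\perp/\ZZ F$ is the \emph{frame} of $Z$. Adjoining $F/n$ to $\Pic(Z)$ gives the orthogonal sum of a hyperbolic plane and $\Lambda_Z$. By (T3), the rank and discriminant of $\Lambda_Z$ therefore depend only on $J$. In particular, the frames of all the twists of $J$ fall into finitely many isometry classes.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $X\to Y$ be the minimal resolution and $\Delta$ its exceptional divisor. Then $U=X\smallsetminus(\Delta\cup\Sigma)$ for a finite set $\Sigma$, and the elliptic fibrations of $Y$ are the admissible elliptic fibrations of $X$. Fix one of them, with Jacobian $J$. Since $\Delta$ is negative definite, it contains no whole fibre. In the next two statements we work over $\ov k$.

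\begin{lemma}\label{lem:etale}
Let $\ell$ be a sufficiently large prime, and let $\varphi\colon Z\dashrightarrow X$ be as in \textup{(T1)}. Then $\varphi$ is \'etale on its domain of definition, and every irreducible curve on $X$ is dominated by an irreducible curve on $Z$.
\end{lemma}

\begin{proof}
Let $\omega$ be a nonzero regular $2$-form on $X$. Then $\varphi^*\omega$ extends to a nonzero regular $2$-form on $Z$. Such a form vanishes nowhere, which proves the first assertion.

The second assertion is clear for horizontal curves and for smooth fibres. Let $\Theta$ be one of the finitely many components of singular fibres. Let $R$ be the strict henselisation of the local ring of $X$ at the generic point of $\Theta$, with fraction field $K$, and let $\mathcal N$ be the N\'eron model of $E_K$ over $R$. Multiplication by $\ell$ is \'etale and surjective on the identity component $\mathcal N^0$, so $\mathcal N^0(R)$ is $\ell$-divisible. The quotient $E(K)/\mathcal N^0(R)$ is a finite group independent of $\ell$ and $Z$. Hence $E(K)$ is $\ell$-divisible for large $\ell$.

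The generic fibre of $Z$ has a $K$-point, because $[Z]\in\Sh(J)$. By equivariance, $\varphi$ is then surjective on the $K$-points of the generic fibres. Lifting the tautological $K$-point of $X$ gives inclusions $\ov k(X)\subset\ov k(Z)\subset K$. The valuation of $K$ restricts to a divisorial valuation $w$ of $\ov k(Z)$ which is unramified over $\Theta$, so $\varphi^*\omega$ has order zero along $w$. On the other hand, a regular $2$-form on a smooth surface vanishes along every divisorial valuation centred at a closed point. The centre of $w$ on $Z$ is therefore a curve, and it dominates $\Theta$.
\end{proof}

\begin{proposition}\label{prop:second}
For infinitely many primes $\ell$, there is a twist $f_Z\colon Z\to\PP^1$ with $\ell[Z]=[X]$ and the following property. Let $\Delta_Z$ be any union of fibre components of $f_Z$ containing no whole fibre. Then $Z$ has a second elliptic fibration $g$ such that the curves contracted by both $f_Z$ and $g$ are exactly the components of $\Delta_Z$.
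\end{proposition}

\begin{proof}
\emph{Choice of the twist.} Let $d$ be the order of $[X]$. Consider the odd primes $\ell\nmid d\cdot\disc T(J)$ for which $T(J)/\ell T(J)$ has a nonzero isotropic vector. There are infinitely many: isotropy is automatic in rank at least three, and in rank two it means that $-\disc T(J)$ is a square modulo $\ell$. Let $\beta\in T(J)$ lift such a vector. Choose $\ell'$ with $\ell\ell'\equiv1\pmod d$, and define $Z$ by
\[
\alpha_Z(x)=\ell'\alpha_X(x)+\frac{\beta\cdot x}{\ell}\in\QQ/\ZZ .
\]
Then $\ell[Z]=[X]$.

By Hensel's lemma, the unimodular lattice $T(J)\otimes\ZZ_\ell$ contains isotropic vectors $b,c$ with $b\equiv\beta\pmod\ell$ and $b\cdot c=1$. By (T2), $T(Z)\otimes\ZZ_\ell$ is the orthogonal sum of $\langle b,\ell c\rangle$ and a unimodular lattice. The discriminant groups of $T(Z)$ and $L=\Pic(Z)$ are isomorphic, so
\begin{equation}\label{eq:disc}
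(L^\vee/L)\otimes\ZZ_\ell\cong(\ZZ/\ell\ZZ)^2 .
\end{equation}

\emph{A sublattice of bounded discriminant.} Let $F$ be the fibre class of $f_Z$. In each reducible fibre choose a component $C_0$ not contained in $\Delta_Z$. Let $M\subset F^\perp$ be generated by
\begin{enumerate}
\item[(i)] the components of $\Delta_Z$;
\item[(ii)] the differences $C-C_0$, where $C\ne C_0$ is a component of the same fibre as $C_0$ and is not contained in $\Delta_Z$;
\item[(iii)] lifts of a basis of the orthogonal complement of the root sublattice of $\Lambda_Z$.
\end{enumerate}
The basis in (iii) is chosen once and for all for each isometry class of frames.

We claim that these generators map to a basis of $\Lambda_Z\otimes\QQ$. Consider a fibre with $m$ components. Modulo $F$, its components span a space of dimension $m-1$, the only relation being the fibre itself. The fibre contributes $m-1$ linearly independent divisors to (i) and (ii). Take the linear form which is $0$ on the components in $\Delta_Z$ and $1$ on the others. It kills these divisors and is positive on the fibre, so they remain independent modulo $F$. Different fibres are orthogonal, and the fibre components span the root sublattice of $\Lambda_Z$. This proves the claim.

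Thus $M$ is negative definite of rank $\rho-2$, and its Gram matrix can be computed in $\Lambda_Z$. There are finitely many frames, each with finitely many roots. Hence $\delta=|\disc M|$ is at most a constant $\delta_0$ depending only on $J$. From now on we require $\ell>2\delta_0^2$.

Let $P$ be the orthogonal complement of $M$ in $L$. It has signature $(1,1)$. Since $\ell\nmid\delta$, the lattice $L\otimes\ZZ_\ell$ is the orthogonal sum of the unimodular lattice $M\otimes\ZZ_\ell$ and $P\otimes\ZZ_\ell$. By \eqref{eq:disc}, the latter has rank two and discriminant group $(\ZZ/\ell\ZZ)^2$. Its Gram matrix is therefore divisible by $\ell$. In particular,
\begin{equation}\label{eq:divisible}
y^2\equiv0\pmod\ell\qquad\text{for all }y\in P .
\end{equation}

\emph{The second fibration.} Since $P$ contains the isotropic vector $F$, it has a second isotropic line. Let $G$ be the primitive generator of this line with $F\cdot G>0$. By (i), $G$ is orthogonal to the components of $\Delta_Z$. By (ii), it has the same degree on all the remaining components of any given fibre. This degree is positive, because $F\cdot G>0$.

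It remains to prove that $G$ is nef, for then $|G|$ is an elliptic fibration \cite[Chapter~2, Proposition~3.10]{Huy} with the required property. The class $G$ lies in the closure of the positive cone, so it suffices to test it against $(-2)$-curves. Suppose that $C$ is a $(-2)$-curve with $C\cdot G<0$. Then $C$ is not a fibre component, so $C\cdot F>0$. The orthogonal projection of $C$ to $M\otimes\QQ$ lies in $M^\vee\subset\delta^{-1}M$. We can thus write $\delta C=x+y$ with $x\in M$ and $y\in P$. Now
\[
y^2=\frac{2(y\cdot F)(y\cdot G)}{F\cdot G}
=\frac{2\delta^2(C\cdot F)(C\cdot G)}{F\cdot G}<0,
\]
while $y^2=-2\delta^2-x^2\ge-2\delta^2>-\ell$. This contradicts \eqref{eq:divisible}.
\end{proof}

We now pass from $Z$ back to $X$. The use of coprime degrees for this purpose is taken from \cite[\S3]{GM}.

\begin{proposition}\label{prop:coprime}
For infinitely many primes $\ell$, the following holds after a finite extension of $k$ and for a suitable $S$. The set $\Omega_S(\cC)$ is Zariski dense for every finite set $\cC$ of ramified covers of $U$ whose degrees are prime to $\ell$.
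\end{proposition}

\begin{proof}
Take $\ell$ and $Z$ as in Proposition~\ref{prop:second}, with $\ell$ large enough for Lemma~\ref{lem:etale}. Let $\Delta_Z$ be the union of the fibre components that $\varphi$ maps into $\Delta$. Every fibre of $X$ has a component outside $\Delta$, so Lemma~\ref{lem:etale} shows that $\Delta_Z$ contains no whole fibre. Let $g$ be the fibration attached to $\Delta_Z$.

Let $U_Z$ be the preimage of $U$ in the domain of definition of $\varphi$. Since $\varphi$ is \'etale there, $Z\smallsetminus U_Z$ is the union of $\Delta_Z$ and a finite set. Hence $f_Z$ and $g$ are admissible for $U_Z$. By Lemma~\ref{lem:etale}, the image of the \'etale morphism $\varphi\colon U_Z\to U$ has finite complement.

Extend $k$ so that all these objects are defined over it. By Lemma~\ref{lem:dense}, after a further extension the $S$-integral points of $U_Z$ are dense for some $S$. Enlarge $S$ so that $\varphi$ preserves $S$-integrality. No curve in $U_Z$ is contracted by both $f_Z$ and $g$. Proposition~\ref{prop:horizontal} therefore applies to $U_Z$ with $\cC_0=\emptyset$. It shows that the $S$-integral points of $U_Z$ avoiding any given finite set of ramified covers are dense.

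Let $\pi\colon W\to U$ belong to $\cC$, and put $W_Z=W\times_UU_Z$. This scheme is \'etale over $W$, so it is normal and each of its components dominates $W$. The degrees of $k(W)$ and $k(Z)$ over $k(X)$ are coprime, so $k(W)\otimes_{k(X)}k(Z)$ is a field. Thus $W_Z$ is integral. The branch curve of $\pi$ meets $\varphi(U_Z)$, so $W_Z\to U_Z$ is a ramified cover. If $z\in U_Z(k)$ does not lift to $W_Z(k)$, then $\varphi(z)$ does not lift to $W(k)$. Therefore $\Omega_S(\cC)$ contains the image under $\varphi$ of a dense set.
\end{proof}

Suppose now that $Y_{\ov k}$ has two distinct elliptic fibrations. Let $\Delta^+\supset\Delta$ be the union of the curves on $X_{\ov k}$ that are contracted by all admissible elliptic fibrations. It is a finite union of fibre components containing no whole fibre, hence an ADE configuration. Finitely many admissible fibrations $f_1,\dots,f_r$ already cut it out.

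\begin{lemma}\label{lem:finite}
In cases \textup{(a)} and \textup{(c)} of Theorem~\ref{thm:main}, the \'etale fundamental group of $X_{\ov k}\smallsetminus\Delta^+$ is finite.
\end{lemma}

\begin{proof}
In case (c) all elliptic fibrations of $X$ are admissible, and the statement is \cite[Proposition~3.2]{GM}.

In case (a), let $X_0$ be the normal K3 surface over $\CC$ obtained by contracting $\Delta^+$. Every admissible fibration factors through $X_0$. Catanese, Keum and Oguiso \cite[Theorem~A]{CKO} prove that if the smooth locus of an elliptic K3 surface with Du Val singularities has infinite fundamental group, then the surface has a finite cover by a complex torus. Suppose that $A\to X_0$ is such a cover. For any elliptic fibration $X_0\to\PP^1$, the connected components of the general fibres of $A\to\PP^1$ are translates of a single elliptic curve. The general fibres of $X_0\to\PP^1$ are all isogenous to that curve, so their $j$-invariant is constant. This contradicts (a).
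\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Proposition~\ref{prop:coprime} with $\cC=\emptyset$.

For part (2), first extend $k$ so that $f_1,\dots,f_r$ are defined over it. Choose $\ell$, a further extension of $k$, and $S$ as in Proposition~\ref{prop:coprime}. In cases (a) and (c), take $\ell$ larger than the order of the group in Lemma~\ref{lem:finite}.

Let $\cC$ be a finite set of ramified covers of $U$. We may discard the members that are not geometrically integral. Let $\cC_0\subset\cC$ consist of those whose branch locus lies in $\Delta^+$. In case (b) we have $\Delta^+=\Delta$, so $\cC_0$ is empty. In cases (a) and (c), each member of $\cC_0$ gives a connected \'etale cover of $X_{\ov k}\smallsetminus(\Delta^+\cup\Sigma)$. Removing the finite set $\Sigma$ does not change the fundamental group, so this cover has degree less than $\ell$.

In all cases, $\Omega_S(\cC_0)$ is dense by Proposition~\ref{prop:coprime}. By Proposition~\ref{prop:horizontal}, so is $\Omega_S(\cC)$.
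\end{proof}

\begin{remark}\label{rem:bounded}
Proposition~\ref{prop:coprime} uses only one fibration. Under the hypothesis of Theorem~\ref{thm:main}(1), it gives for every $n$ a ring of $S$-integers over which the weak Hilbert property holds for covers of degree at most $n$. The ring depends on $n$.
\end{remark}

\begin{remark}\label{rem:left}
The proof of part (2) works whenever $\Delta^+=\Delta$ or $X_{\ov k}\smallsetminus\Delta^+$ has finite fundamental group. By \cite[Theorem~A]{CKO}, it can fail only if $X_0$ is finitely covered by an abelian surface and $Y_\CC\to X_0$ is a partial resolution other than $X_0$ or $X_\CC$. We do not know whether the conclusion holds for these surfaces.
\end{remark}

\section{Surfaces with numerically trivial canonical class}\label{sec:klt}

Both properties in Theorem~\ref{thm:main} descend along finite \'etale covers, which allows us to treat more general singularities.

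\begin{lemma}\label{lem:descent}
Let $U'\to U$ be a finite \'etale morphism of surfaces as in Section~\ref{sec:prelim}. If $U'$ has potentially dense integral points, or the potential integral weak Hilbert property, then so does $U$.
\end{lemma}

\begin{proof}
For large $S$, the morphism preserves $S$-integrality. This settles density. Let $W\to U$ be a ramified cover. Each connected component $W'$ of $W\times_UU'$ is normal, and it is finite, \'etale and surjective over $W$. If $W'\to U'$ were \'etale, then so would be $W'\to U$, and hence $W\to U$. Every $W'$ is thus a ramified cover of $U'$. A point of $U'(k)$ that lifts to none of them maps to a point that does not lift to $W$.
\end{proof}

\begin{theorem}\label{thm:klt}
Theorem~\ref{thm:main} remains true if $Y$ is any normal, projective, geometrically integral klt surface over $k$ with $K_Y\equiv0$.
\end{theorem}

\begin{proof}
By abundance for surfaces, $K_Y$ is torsion. After extending $k$, let $\nu\colon Y'\to Y$ be the index one cover \cite[\S5.2]{KM}. It is \'etale over $Y^{\sm}$, and $Y'$ has trivial canonical class and at worst Du Val singularities. By the classification of surfaces, $Y'$ is an abelian surface or a K3 surface with Du Val singularities. By Lemma~\ref{lem:descent}, it suffices to treat $U'=\nu^{-1}(U)$.

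The general fibre of an elliptic fibration of $Y$ lies in $Y^{\sm}$, so its preimage is a disjoint union of genus one curves isogenous to it. Stein factorisation therefore gives an elliptic fibration of $Y'$. Distinct fibrations give distinct fibrations, and each of the conditions (a), (b), (c) passes from $Y$ to $Y'$. If $Y'$ is a K3 surface, we conclude by Theorem~\ref{thm:main}.

If $Y'$ is abelian, the fibres of an elliptic fibration are the translates of an elliptic curve. Poincar\'e reducibility provides a complementary elliptic curve, and hence a second fibration. Both are admissible for $U'$, and no curve is contracted by both. Lemma~\ref{lem:dense} and Proposition~\ref{prop:horizontal} show that $U'$ has the potential integral weak Hilbert property.
\end{proof}

\end{document}
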